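# Feedback-Aided Secret Keys for the MISO BC: Exact Secure Degrees of Freedom with Delayed CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work studies secure communication over the $K$-user MISO broadcast channel (BC) with delayed CSIT and enough transmit antennas. We treat secret keys as small receiver caches, and eavesdroppers as users whose own transmission phases can be skipped. This gives the exact sum secure degrees of freedom (SDoF) for every $K$. With $H_K$ the $K$-th harmonic number, the sum SDoF is $K(K-1)/(KH_K-1)$ for confidential messages without collusion. It is $K^2/(KH_K+H_{K+1}-1)$ against an external eavesdropper whose delayed channel state is available, and $K^2/((K+1)H_K)$ against one whose channel state is never available. In the last case we determine the entire SDoF region. We also cover coalitions of any size, and find the exact tradeoff between delivery time and the size of pre-shared keys.

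## I. Introduction

Maddah-Ali and Tse [2] showed that completely outdated CSIT allows a multi-antenna transmitter to deliver one file to each of $K$ users in normalized time $H_K$, rather than $K$. Their algorithm (MAT) relies on each user overhearing signals meant for the others, which is what secrecy appears to forbid. The cost of reconciling the two is known when each message must be hidden from all the other users *jointly* [4]. To our knowledge it has remained open for non-colluding users when $K\ge3$, and for an external eavesdropper when $K\ge2$.

We determine this cost in both cases. We borrow the small receiver caches of Zhang and Elia [1], who considered caching without secrecy, and our scheme resembles theirs. They fold a small amount of cached content into the requested data before applying MAT, and they skip the MAT phases that the cached content makes unnecessary.

Here the cached content is a key. A single key is too short to hide its owner's message, but the folded keys of all users together cover exactly what an adversary overhears. To keep that overheard amount small, we enroll each eavesdropper in MAT as a user whose file is already known, and skip the slots that would serve only such users.

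### A. $K$-user MISO BC with secrecy constraints

A transmitter with $M$ antennas has independent uniform messages $W_1,\dots,W_K$ for users $1,\dots,K$. There are also $E\ge0$ *tracked* eavesdroppers, numbered $K+1,\dots,J:=K+E$, and possibly a *blind* eavesdropper, numbered $0$. All these nodes have one antenna.

The transmitter has private randomness, independent of the messages. Before delivery, it may place a function $Z_k$ of this randomness in the cache of user $k$. The classical problem has empty caches.

*Channel model.* In slot $t=1,\dots,n$, node $i$ receives
$$y_{i,t}=\boldsymbol h_{i,t}^T\boldsymbol x_t+z_{i,t}.$$
All entries of the $\boldsymbol h_{i,t}\in\mathbb C^M$, and all $z_{i,t}$, are i.i.d. $\mathcal{CN}(0,1)$. The power constraint is $\frac1n\sum_t\mathbb E\|\boldsymbol x_t\|^2\le P$. We call $\boldsymbol h_{i,t}^T\boldsymbol x_t$ the *noiseless observation*.

*Feedback model.* In slot $t$ the transmitter knows $\boldsymbol h_{i,\tau}$ for $1\le i\le J$ and $\tau<t$. It never learns the channel of node $0$, and it has no output feedback. When decoding, every node knows the collection $\mathcal H$ of all channel vectors.

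*Secrecy model.* An adversary is a set $C$ of nodes that pool their knowledge. Secrecy against $C$ means
$$\lim_{P\to\infty}\limsup_{n\to\infty}\frac{I(W_{[K]\setminus C};Y_C\mid W_C,Z_C,\mathcal H)}{n\log P}=0. \tag{1}$$
We consider two kinds of requirements.

- Requirement $(a,b)$ imposes (1) for every $C$ consisting of $a$ users and $b$ tracked eavesdroppers. Here $0\le a<K$, $0\le b\le E$ and $a+b\ge1$.
- Requirement $\mathrm{bl}$ imposes (1) for $C=\{0\}$.

A *profile* is any nonempty list of requirements. The usual BC with confidential messages is $(1,0)$.

### B. Measures of performance and notation

A tuple $(d_1,\dots,d_K)$ is achievable with cache level $\zeta$ if there are codes with rates $d_k\log P+o(\log P)$ and vanishing error probability that satisfy the profile and have $H(Z_k)\le n(\zeta\log P+o(\log P))$. The SDoF region is the closure of the set of tuples achievable with empty caches.

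The optimal delivery time $T^*(\mu)$ is the infimum of all $T$ for which $(1/T,\dots,1/T)$ is achievable with $\zeta=\mu/T$. Thus $\mu$ is the cache size measured in files.

We write $[K]=\{1,\dots,K\}$, $H_j=\sum_{i=1}^j1/i$, $H_0=0$ and $x^+=\max(x,0)$. Further, $Y_B$ denotes all outputs of the nodes in $B$, while $W_B$ and $Z_B$ denote the messages and caches of the users in $B$. Logarithms are natural.

### C. Prior work

Yang, Kobayashi, Piantanida and Shamai [3] solved the single-user wiretap channel and the two-user BC with confidential messages under delayed CSIT. They generate keys by sending artificial noise, and we use the same device. For one user and a blind eavesdropper, the SDoF was determined by Lashgari and Avestimehr [6].

The closest result is that of Yang and Kobayashi [4] (see also the summary in [7]), who obtained the sum SDoF
$$\frac{K}{H_K+\frac{K-1}{K}}. \tag{2}$$
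This is the optimal value under requirement $(K-1,0)$, and it parallels the erasure-channel result of Czap et al. [8]. For non-colluding users, (2) is achievable, and we show that it is strictly suboptimal for every $K\ge3$.

The multi-user problem with an external eavesdropper was studied by Tandon, Piantanida and Shamai [5]. Variants with alternating CSIT appear in [9]–[11]. We are not aware of an exact solution under purely delayed CSIT for any $K\ge2$.

Two ingredients of our converse are known. The entropy comparison in Lemma 4 is of the type used in [3], [12]. Lemma 5 is a form of the least alignment lemma of [6], which rests on the aligned image sets of [13]. We include proofs of both.

## II. Main results

Define
$$\kappa_{a,b}=\frac{(a+b)(H_{K+b}-H_{a+b})}{K-a},\qquad \kappa_{\rm bl}=\frac{H_K}{K}, \tag{3}$$
and let $\kappa$ be the largest of these numbers over the requirements in the profile.

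**Theorem 1.** *Let $M\ge K+E$, and let also $M\ge K+1$ if the profile contains $\mathrm{bl}$. Then for every $\mu\ge0$,*
$$T^*(\mu)=H_K+(\kappa-\mu)^+ .$$
*Without caches, the optimal sum SDoF is $K/(H_K+\kappa)$. The converse holds for every $M$.*

*Proof.* The scheme is in Section III, and the converse is in Section V. ∎

Substituting (3) gives the following.

**Corollary 1.1.** *Under the antenna conditions of Theorem 1, the optimal sum SDoF is as follows.*

| Requirement | Sum SDoF | $K=2$ | $K=3$ |
|---|---|---|---|
| Confidential messages, $(1,0)$ | $\dfrac{K(K-1)}{KH_K-1}$ | $1$ | $4/3$ |
| Tracked eavesdroppers, $(0,1)$ | $\dfrac{K^2}{KH_K+H_{K+1}-1}$ | $24/23$ | $108/79$ |
| Blind eavesdropper, $\mathrm{bl}$ | $\dfrac{K^2}{(K+1)H_K}$ | $8/9$ | $27/22$ |

The second row does not depend on the number $E\ge1$ of non-colluding eavesdroppers. Theorem 1 also recovers (2), since $\kappa_{K-1,0}=(K-1)/K$.

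**Corollary 1.2.** *If every adversary is a single node, secrecy reduces the sum DoF $K/H_K$ by at most $1/H_K$. Caches of size $\mu=H_K/K$ remove this loss entirely.*

*Proof.* Here $\kappa\le H_K/K$, and $K/H_K-K/(H_K+\kappa)\le K\kappa/H_K^2$. ∎

The total loss therefore vanishes as $K$ grows, whereas the loss in (2) grows like $K/\log^2K$.

For the blind eavesdropper we obtain the whole region.

**Theorem 2.** *Let $M\ge K+1$ and let the profile be $\{\mathrm{bl}\}$. The SDoF region consists of all nonnegative tuples such that*
$$\sum_{i=1}^{l}\frac{d_{\pi(i)}}{i}\le\frac{l}{l+1} \tag{4}$$
*for every $l\in[K]$ and every permutation $\pi$ of $[K]$.*

*Proof.* The scheme is in Section IV, and the converse is in Section V. ∎

**Example 1.** Take $K=M=3$ with confidential messages. MAT delivers 12 symbols to each user in 22 slots. User 1 overhears 10 independent equations about the symbols of users 2 and 3. Five slots of artificial noise give each of those users five key symbols that user 1 does not know. After folding, these 10 key symbols cover all 10 equations, and the same holds for the other two users. The sum SDoF is $36/27=4/3$, whereas (2) gives $6/5$.

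## III. Key-aided MAT with small keys

We describe linear schemes in terms of noiseless observations. Lemma 3 then converts them into codes.

### A. MAT with skipped slots

We first recall the algorithm of [2], run on all the nodes in $[J]$. Let $R$ be a multiple of $J!$, and give node $i$ a vector $\boldsymbol u_i\in\mathbb C^R$. Each nonempty set $S\subseteq[J]$ of size $s$ is the *label* of
$$t_s=R\,\frac{(s-1)!\,(J-s)!}{J!}=R\int_0^1x^{s-1}(1-x)^{J-s}\,dx$$
slots. Each of these slots sends $J-s+1$ symbols from the first $J-s+1$ antennas.

The slots labelled $\{i\}$ carry $\boldsymbol u_i$. For $s\ge2$ and $i\in S$, let $\boldsymbol o_{S,i}$ be the noiseless observation of node $i$ in the slots labelled $S\setminus\{i\}$. The slots labelled $S$ carry the differences
$$\boldsymbol o_{S,i}-\boldsymbol o_{S,\min S},\qquad i\in S\setminus\{\min S\}.$$
These fit exactly, because $(s-1)t_{s-1}=(J-s+1)t_s$. Any schedule that places each label after its subsets needs only delayed CSIT. We use two properties.

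**(P1)** *Almost surely, node $i$ can recover from its noiseless observations the inputs of all slots whose label contains $i$. In particular it recovers $\boldsymbol u_i$.*

Use downward induction on $|S|$. For each $j\notin S$, node $i\in S$ knows the differences for $S\cup\{j\}$, and it observed $\boldsymbol o_{S\cup\{j\},i}$. It therefore obtains $\boldsymbol o_{S\cup\{j\},j}$. Together with its own observation, this gives $J-s+1$ independent equations in each slot labelled $S$.

**(P2)** *The inputs labelled $S$ depend only on $(\boldsymbol u_i)_{i\in S}$. For each $i\in S$, they are also linear functions of $\boldsymbol u_i$ and of the noiseless observations of node $i$ under labels strictly contained in $S$.*

Use upward induction on $|S|$. Node $i$ observed $\boldsymbol o_{S,i}$, and every other $\boldsymbol o_{S,j}$ comes from a smaller label that contains $i$.

Now declare a set of nodes *active*, and set $\boldsymbol u_i=0$ for the others. By (P2), the slots whose label contains no active node carry zero, so we skip them. For disjoint $A,B\subseteq[J]$, the number of slots whose label meets $A$ and avoids $B$ is
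$$R\int_0^1\frac{(1-x)^{|B|}-(1-x)^{|B|+|A|}}{x}\,dx=R\,(H_{|B|+|A|}-H_{|B|}). \tag{5}$$
With the $K$ users active, the algorithm thus lasts $RH_K$ slots for every $E$. Enrolling the eavesdroppers costs no time, and it limits what they hear as follows.

**Lemma 1.** *Let $A\subseteq[K]$ be nonempty and let $B\subseteq[J]\setminus A$. Set $\boldsymbol u_i=0$ for $i\notin A$, and let $O$ be either $B$ or $B\cup\{0\}$. Almost surely, the linear map from $\boldsymbol u_A$ to the noiseless observations of $O$ has rank*
$$|O|\,R\,(H_{|B|+|A|}-H_{|B|}).$$
*The observations in the slots whose label meets $A$ and avoids $B$ form a basis of its row space.*

*Proof.* See Appendix A. ∎

### B. Placement phase and key generation

Let $m_1=\lfloor\mu R\rfloor$, $m_2=\lceil\kappa R-m_1\rceil^+$ and $m=m_1+m_2$, so that $m\ge\kappa R$.

The transmitter places $m_1$ independent noise symbols in each cache. It then spends $m_2$ slots sending fresh noise from all $M$ antennas. The key $\boldsymbol s_k\in\mathbb C^m$ of user $k$ consists of its cached symbols and its $m_2$ noiseless observations. The transmitter can compute $\boldsymbol s_k$ from delayed CSIT.

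### C. Delivery phase

Let $\boldsymbol w_k\in\mathbb C^R$ be the data of user $k$. The transmitter forms the folded vectors
$$\boldsymbol u_k=\boldsymbol w_k+\Phi_k\boldsymbol s_k, \tag{6}$$
where the $\Phi_k\in\mathbb C^{R\times m}$ are fixed public matrices. It then runs the algorithm of Section III-A with active set $[K]$. By (P1), user $k$ recovers $\boldsymbol u_k$ and subtracts its key. The normalized duration is
$$\frac{m_2+RH_K}{R}\longrightarrow H_K+(\kappa-\mu)^+\qquad(R\to\infty).$$

To verify secrecy we use two lemmas. The first is the deficiency form of Rado's theorem [14], applied to $m$ copies of each column space.

**Lemma 2 (Rado).** *Let $G_1,\dots,G_p$ be complex matrices with the same number of rows, and let $\rho(A)=\operatorname{rank}[G_k]_{k\in A}$. For almost all matrices $\Phi_k$ with $m$ columns,*
$$\operatorname{rank}[G_1\Phi_1,\dots,G_p\Phi_p]=\min_{A\subseteq[p]}\{\rho(A)+m(p-|A|)\}.$$

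**Lemma 3.** *Consider a scheme of $n_0$ slots whose inputs are linear in data vectors $\boldsymbol w_k\in\mathbb C^{R_k}$ and in a noise vector $\boldsymbol\xi$, with coefficients polynomial in the past channels of $[J]$. Each user caches its own $m_1$ entries of $\boldsymbol\xi$. Suppose that the following hold almost surely.*

1. *Each $\boldsymbol w_k$ is determined by the noiseless observations and cached entries of user $k$.*
2. *For each adversary $C$, any noiseless observation of $C$ produced by $\boldsymbol w_{[K]\setminus C}$ alone is also produced by some $\boldsymbol\xi$ alone that vanishes on the entries cached in $C$.*

*Then $d_k=R_k/n_0$ is achievable with $\zeta=m_1/n_0$.*

*Proof.* See Appendix B. ∎

It remains to check the second condition. Fix an adversary $C$, and let $p=|[K]\setminus C|$. For a user $k\notin C$, let $G_k$ be the map from $\boldsymbol u_k$ to the noiseless observations of $C$ in the delivery phase. By Lemma 1, for $A\subseteq[K]\setminus C$,
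$$\rho(A)=R\sum_{i=1}^{|A|}c_i,\qquad c_i=\begin{cases}\dfrac{a+b}{a+b+i}&\text{for }(a,b),\\[2mm] 1/i&\text{for }\mathrm{bl}.\end{cases}$$
The sequence $c_1,\dots,c_p$ is decreasing, and its mean is the corresponding number in (3). Its last $p-|A|$ terms therefore sum to at most $(p-|A|)\kappa$, so
$$\rho([K]\setminus C)\le\rho(A)+m(p-|A|).$$
By Lemma 2, the matrices $[G_k\Phi_k]_{k\notin C}$ and $[G_k]_{k\notin C}$ have the same column space for almost all $(\Phi_k)$. By Fubini's theorem we can fix $(\Phi_k)$ so that this holds almost surely, for all adversaries at once.

Since $|[K]\cup C|\le M$, the channel vectors of $[K]\cup C$ are linearly independent in each noise slot. We can therefore choose $\boldsymbol\xi$ so that the cached entries and noise-slot observations of $C$ are zero, while the keys of the users outside $C$ take any prescribed values. Such a $\boldsymbol\xi$ produces $\sum_{k\notin C}G_k\Phi_k\boldsymbol s_k$ in the delivery phase, and this can be made equal to any $\sum_{k\notin C}G_k\boldsymbol w_k$.

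Lemma 3 now gives the achievability part of Theorem 1.

## IV. Recycling overheard signals as keys

We now prove the achievability part of Theorem 2. The additional step is to serve the low-rate users first. What the high-rate users overhear during that time becomes part of their keys.

### A. Corner points

By symmetry and time sharing, it suffices to achieve the vertices of the polytope defined by
$$d_l\ge d_{l+1},\qquad \sum_{i\le l}\frac{d_i}{i}\le\frac{l}{l+1},\qquad l\in[K],$$
where $d_{K+1}=0$.

Suppose that the second constraint is tight for some $l$. The neighbouring constraints then give $d_l\ge1/(l+1)$ and $d_{l+1}\le1/(l+2)$, so the first constraint is slack for that $l$. At a vertex, exactly one of the two constraints is therefore tight for each $l$.

Hence a nonzero vertex is described by breakpoints $0=l_0<l_1<\dots<l_q\le K$. On the block $I_j=\{l_{j-1}+1,\dots,l_j\}$, its coordinates have the common value $\delta_j$ given by
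$$\delta_j\,(H_{l_j}-H_{l_{j-1}})=\frac1{l_{j-1}+1}-\frac1{l_j+1}. \tag{7}$$
Its coordinates after $l_q$ are zero. We discard those users, and take $J=K=l_q$. Note that $\delta_1>\dots>\delta_q>\delta_{q+1}:=0$, and that all these numbers are rational.

### B. Transmission

Choose $n_0$ so that all the following lengths are admissible integers. First send fresh noise $\boldsymbol\xi$ from all antennas for $n_0/(K+1)$ slots. Then run $q$ copies of the algorithm of Section III-A. Copy $j$ has active set $[l_j]$ and $R=n_0(\delta_j-\delta_{j+1})$. A user in $I_j$ thus has $n_0\delta_j$ symbols in total, which we collect in $\boldsymbol u_k$.

Let *stage $j$* consist of the unskipped slots, from all copies, whose label has its smallest element in $I_j$. We transmit the stages in the order $q,q-1,\dots,1$, and order each stage by label size. Every label then comes after its subsets.

By (5), stage $j$ lasts $n_0$ times the quantity in (7). Exactly $n_0/(l_j+1)$ slots therefore precede stage $j$, and the total duration is $n_0$.

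For $k\in I_j$, let the key $\boldsymbol s_k$ consist of all noiseless observations of user $k$ before stage $j$, and fold it as in (6). This is causal, because by (P2) the vector $\boldsymbol u_k$ is not used before stage $j$. Decoding follows from (P1).

### C. Secrecy

Set all data to zero, and let $O_j=[l_j]\cup\{0\}$. We claim that, for almost all $(\Phi_k)$ and almost all channels, the noiseless observations of $O_j$ before stage $j$ are linearly independent functions of $\boldsymbol\xi$. For $j=0$, "before stage $j$" refers to the entire transmission.

The claim holds for $j=q$ because $M\ge K+1$. Assume it for some $j\ge1$, and write $l=l_{j-1}$ and $m=n_0/(l_j+1)$.

By the hypothesis, we can choose $\boldsymbol\xi$ as a linear function of a prescribed vector $\boldsymbol s=(\boldsymbol s_k)_{k\in I_j}$, so that the users in $I_j$ have these keys and the earlier observations of $O_{j-1}$ vanish. The observations of $O_{j-1}$ in stage $j$ are then
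$$\big([G_k\Phi_k]_{k\in I_j}+D\big)\boldsymbol s. \tag{8}$$
Here $G_k$ is the response to $\boldsymbol u_k$ in stage $j$. The matrix $D$ accounts for the users after $l_j$, and it does not depend on $(\Phi_k)_{k\in I_j}$. By (7), the matrix in (8) is square, of size $m|I_j|$.

Apply Lemma 1 to each of the copies $j,\dots,q$, with $B=[l]$ and $O=O_{j-1}$. For $A\subseteq I_j$, this gives
$$\rho(A)=(l+1)\,n_0\delta_j\,(H_{l+|A|}-H_l)\ge m|A|.$$
The inequality holds because the middle expression is concave in $|A|$, and equals $m|A|$ at both $|A|=0$ and $|A|=|I_j|$.

By Lemma 2, $[G_k\Phi_k]_{k\in I_j}$ is invertible for almost all $(\Phi_k)$. The determinant of (8) is thus a polynomial in $(\Phi_k)_{k\in I_j}$ whose top-degree part is nonzero, so it is nonzero almost everywhere. The stage-$j$ observations of $O_{j-1}$ can therefore be set freely while its earlier observations stay at zero. Those earlier observations are independent by the hypothesis, so the claim follows for $j-1$.

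At $j=0$, the claim says that noise alone can produce every possible observation of the eavesdropper. Lemma 3 completes the proof.

## V. Converse

Fix any code, and let $X$ denote its input sequence. For a set $B$ of nodes and a collection $\Omega$ of messages and caches, define
$$F(B\mid\Omega)=I(X;Y_B\mid\Omega,\mathcal H)=h(Y_B\mid\Omega,\mathcal H)-n|B|\log(\pi e).$$
This quantity is nonnegative and nondecreasing in $B$, and
$$F(B\mid\Omega)=F(B\mid\Omega,\Omega')+I(\Omega';Y_B\mid\Omega,\mathcal H). \tag{9}$$
We write $\Omega_B=(W_B,Z_B)$, $F(B)=F(B\mid\Omega_B)$ and $r_k=I(W_k;Y_k\mid Z_k,\mathcal H)$. The power constraint gives $F(\{i\}\mid\emptyset)\le n\log(1+P)$ for every node $i$.

**Lemma 4.** *For $\emptyset\ne B\subseteq B'$,*
$$\frac{F(B\mid\Omega)}{|B|}\ge\frac{F(B'\mid\Omega)}{|B'|}. \tag{10}$$
*For any $B$, possibly empty, and distinct users $k_1,\dots,k_p\notin B$,*
$$\frac{F(B\cup\{k_1\}\mid\Omega_B)}{|B|+1}\ge\sum_{i=1}^p\frac{r_{k_i}}{|B|+i}+\frac{F(B\cup\{k_1,\dots,k_p\})}{|B|+p}. \tag{11}$$

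*Proof.* Let $\mathcal H^t$ denote the channels up to slot $t$. Later channels are independent of everything up to that slot, so
$$h(Y_B\mid\Omega,\mathcal H)\ge\sum_th(Y_{B,t}\mid Y_{B'}^{t-1},\Omega,\mathcal H^t),$$
with equality for $B=B'$. The input $\boldsymbol x_t$ and the past are independent of the current channels and noises, which are i.i.d. across nodes. Each summand therefore depends on $B$ only through $|B|$. By submodularity it is concave in $|B|$, and it is zero for the empty set. This proves (10).

For a user $k\notin B$, the message $W_k$ is independent of $(\Omega_B,Z_k,\mathcal H)$. Hence (9) gives
$$F(B\cup\{k\}\mid\Omega_B)\ge F(B\cup\{k\}\mid\Omega_B,Z_k)\ge r_k+F(B\cup\{k\}).$$
Alternating this inequality with (10) proves (11). ∎

**Lemma 5.** *For every user $k$ and $P\ge3$,*
$$F(\{k\}\mid\emptyset)\le F(\{0\}\mid\emptyset)+n(\log\log P+O(1)).$$

*Proof.* See Appendix C. ∎

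In the rest of this section, we divide all information quantities by $n\log P$ and omit terms that vanish as $n\to\infty$ and then $P\to\infty$. By Fano's inequality, $r_k$ may be replaced by $d_k$.

### A. Requirement $(a,b)$

Fix a permutation $\pi$. Let $C$ consist of the users $\pi(1),\dots,\pi(a)$ and $b$ tracked eavesdroppers. Put $c=a+b$ and $\nu=F([K]\cup C)$.

Lemma 4, started once from the empty set and once from $C$, gives
$$1\ge\sum_{i=1}^K\frac{d_{\pi(i)}}{i}+\frac{\nu}{K+b}, \tag{12}$$
$$\frac{F(C)}{c}\ge\sum_{i=1}^{K-a}\frac{d_{\pi(a+i)}}{c+i}+\frac{\nu}{K+b}. \tag{13}$$

By (1) and (9), conditioning on the messages outside $C$ does not change $F(C)$. Conditioning also on the other $K-a$ caches lowers it by at most $(K-a)\zeta$. Therefore
$$F(C)\le F(C\mid\Omega_{[K]})+(K-a)\zeta\le\nu+(K-a)\zeta. \tag{14}$$

Since $K+b-c=K-a$, inequalities (13) and (14) yield
$$\frac{\nu}{K+b}\ge\frac{c}{K-a}\sum_{i=1}^{K-a}\frac{d_{\pi(a+i)}}{c+i}-\zeta .$$
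Substitute this in (12) and average over $\pi$. With $\bar d=\frac1K\sum_kd_k$, we obtain
$$\bar d\,(H_K+\kappa_{a,b})\le1+\zeta. \tag{15}$$

### B. Requirement $\mathrm{bl}$

Fix $\pi$ and $l$. Let $L=\{\pi(1),\dots,\pi(l)\}$, $y=F(\{\pi(1)\}\mid\emptyset)\le1$ and $\nu=F(L\cup\{0\})$. Lemma 4 gives
$$y\ge\sum_{i=1}^l\frac{d_{\pi(i)}}{i}+\frac{\nu}{l+1}.$$
Lemma 5, followed by secrecy and the bound on the caches, gives
$$y\le F(\{0\}\mid\emptyset)\le F(\{0\}\mid W_L)\le\nu+l\zeta .$$
Eliminating $\nu$, we find
$$\sum_{i=1}^l\frac{d_{\pi(i)}}{i}\le\frac{l}{l+1}(1+\zeta).$$
For $\zeta=0$ this is (4), which completes the proof of Theorem 2. Taking $l=K$ and averaging over $\pi$ gives (15) with $\kappa_{\rm bl}$ in place of $\kappa_{a,b}$.

Finally, (11) with $B=\emptyset$ gives $\bar dH_K\le1$ under any profile. Setting $\bar d=1/T$ and $\zeta=\mu/T$ in these bounds yields $T\ge H_K+(\kappa-\mu)^+$. Setting $\zeta=0$ yields the bound on the sum SDoF. This completes the proof of Theorem 1.

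## VI. Conclusions

With enough antennas, the cost of secrecy under delayed CSIT is the time needed to give every user $\kappa$ files' worth of key, and caches offset this cost one for one. Against single-antenna adversaries $\kappa$ is of order $(\log K)/K$, because the keys of all users jointly cover what is overheard.

Our results use the DoF-level secrecy condition (1). They do not settle the case of fewer transmit antennas, or the asymmetric SDoF regions for the requirements $(a,b)$.

## VII. Appendix

We use the following fact twice. If the entries of $G$ are polynomials in $\mathcal H$, then its rank is almost surely constant, and dominated convergence gives
$$\mathbb E\log\det(I+PGG^\dagger)=\operatorname{rank}(G)\log P+o(\log P). \tag{16}$$

### A. Proof of Lemma 1

Slots whose label avoids $A$ carry zero. If a label meets $B$, then (P2) and $\boldsymbol u_B=0$ show that its inputs are linear functions of earlier observations of $B$. By induction, the rows named in the lemma span all observations of $O$. By (5), their number is the claimed rank. It remains to bound the rank from below.

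Write $\Delta=H_{|B|+|A|}-H_{|B|}$. Apply Lemma 4 to one run of the algorithm, without caches, taking $W_k=\boldsymbol u_k\sim\mathcal{CN}(0,PI)$ for $k\in A$ and constant messages otherwise. The proof of that lemma uses only causality and the independence of the messages, so it applies here.

By (P1) and (16), $r_k=R\log P+o(\log P)$ for $k\in A$. Fix $k_1\in A$. By (11) and (16), the observations of $B\cup\{k_1\}$ have rank at least $(|B|+1)R\Delta$. By (10), those of $B$ have rank at least $|B|R\Delta$.

The inputs do not depend on the channel of node $0$. The matrix for $B\cup\{k_1\}$ is therefore obtained from the matrix for $B\cup\{0\}$ by substituting $\boldsymbol h_{0,t}=\boldsymbol h_{k_1,t}$. A minor that is a nonzero polynomial after this substitution was a nonzero polynomial before it. This gives the bound for $B\cup\{0\}$. ∎

### B. Proof of Lemma 3

Draw the entries of all $\boldsymbol w_k$ and of $\boldsymbol\xi$ i.i.d. from $\mathcal{CN}(0,P/c_0)$, for a large constant $c_0$. Polynomial coefficients have finite moments, so the average transmit power is $O(P/c_0)$. Each cache stores its entries rounded to the nearest Gaussian integer, which takes $m_1(\log P+O(1))$ nats.

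By the first condition, for almost every channel realization, user $k$ has a linear estimate of $\boldsymbol w_k$ whose mean squared error is bounded independently of $P$. Fatou's lemma then gives
$$I(\boldsymbol w_k;Y_k,Z_k\mid\mathcal H)\ge R_k\log P-o(\log P).$$

Now reveal to an adversary $C$ its unrounded cached entries, which can only increase the leakage. Let $G$ be its response to $\boldsymbol w_{[K]\setminus C}$, and let $G'$ be its response to the remaining entries of $\boldsymbol\xi$. The second condition says that $\operatorname{rank}[G,G']=\operatorname{rank}G'$. By (16),
$$I(\boldsymbol w_{[K]\setminus C};Y_C\mid\boldsymbol w_C,Z_C,\mathcal H)=o(\log P). \tag{17}$$

Repeat the scheme $N$ times, with fresh noise in each run and an independent random Gaussian codebook for each user. Averaged over the codebooks, the error probability vanishes at all rates below the above mutual information.

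The outputs depend on the messages and codebooks only through the codewords, which are i.i.d. across runs. The average leakage is therefore at most $N$ times the left side of (17).

By Markov's inequality, some choice of codebooks keeps the error probability, the power and each of the finitely many leakages within a fixed factor of their averages. For large enough $c_0$, this choice meets the power constraint. ∎

### C. Proof of Lemma 5

Condition on the channels of the nodes in $[J]$. The input $X$ is then independent of the channel of node $0$ and of all receiver noises. Let $X'$ be a conditionally independent copy of $X$, and write $\mathbb E'$ for expectation over $X'$. Define
$$\Pi(X,X')=\prod_t\Big(1+\tfrac14\|\boldsymbol x_t-\boldsymbol x_t'\|^2\Big)^{-1},\qquad\lambda=-\mathbb E\log\mathbb E'\,\Pi(X,X').$$

*Lower bound at node 0.* Let $V$ consist of the outputs and channels of node $0$, with conditional density $p(v\mid x)$. For any positive function $g$, nonnegativity of divergence gives
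$$I(X;V)\ge\mathbb E\log\frac{g(X,V)}{\mathbb E'g(X',V)}.$$
Take $g=\sqrt{p(v\mid x)}$ and apply Jensen's inequality over $V$. This gives the Bhattacharyya bound (cf. [15])
$$I(X;V)\ge-\mathbb E\log\mathbb E'\int\sqrt{p(v\mid X)\,p(v\mid X')}\,dv=\lambda .$$
The equality holds because, for fixed $X$ and $X'$, the integral is
$$\prod_t\mathbb E\,e^{-|\boldsymbol h_{0,t}^T(\boldsymbol x_t-\boldsymbol x_t')|^2/4}=\Pi(X,X').$$

*Upper bound at user $k$.* Let $0<\epsilon\le1$ and $\sigma_t^2=8(1+\|\boldsymbol h_{k,t}\|^2)$. Consider the probability density
$$q(y)=\mathbb E'\prod_t\frac{\epsilon}{\pi\sigma_t^2}\Big(1+\frac{|y_t-\boldsymbol h_{k,t}^T\boldsymbol x'_t|^2}{\sigma_t^2}\Big)^{-1-\epsilon}.$$
At $y=Y_k$, the bracket is at most
$$\Big(1+\tfrac14\|\boldsymbol x_t-\boldsymbol x_t'\|^2\Big)\big(1+|z_{k,t}|^2\big).$$
Also, $\mathbb E'\,\Pi^{1+\epsilon}\ge(\mathbb E'\,\Pi)^{1+\epsilon}$ by Jensen's inequality. Therefore
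$$h(Y_k)\le-\mathbb E\log q(Y_k)\le(1+\epsilon)\lambda+\sum_t\log\frac{\pi\sigma_t^2}{\epsilon}+2n\log2 .$$

Averaging the two bounds over the conditioned channels gives
$$F(\{k\}\mid\emptyset)\le(1+\epsilon)F(\{0\}\mid\emptyset)+n\log(1/\epsilon)+O(n).$$
Take $\epsilon=1/\log P$ and use $F(\{0\}\mid\emptyset)\le n\log(1+P)$. ∎

## References

[1] J. Zhang and P. Elia, "Feedback-aided coded caching for the MISO BC with small caches," arXiv:1606.05396, 2016.

[2] M. A. Maddah-Ali and D. Tse, "Completely stale transmitter channel state information is still very useful," *IEEE Trans. Inf. Theory*, 2012.

[3] S. Yang, M. Kobayashi, P. Piantanida, and S. Shamai, "Secrecy degrees of freedom of MIMO broadcast channels with delayed CSIT," *IEEE Trans. Inf. Theory*, 2013.

[4] S. Yang and M. Kobayashi, "Secure communication in K-user multi-antenna broadcast channel with state feedback," in *Proc. IEEE ISIT*, 2015.

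[5] R. Tandon, P. Piantanida, and S. Shamai, "On multi-user MISO wiretap channels with delayed CSIT," in *Proc. IEEE ISIT*, 2014.

[6] S. Lashgari and A. S. Avestimehr, "Secrecy DoF of blind MIMOME wiretap channel with delayed CSIT," *IEEE Trans. Inf. Forensics Security*, 2018.

[7] M. Seif, R. Tandon, and M. Li, "Secure retrospective interference alignment," arXiv:1801.03494, 2018.

[8] L. Czap, V. M. Prabhakaran, C. Fragouli, and S. N. Diggavi, "Secret communication over broadcast erasure channels with state-feedback," *IEEE Trans. Inf. Theory*, 2015.

[9] P. Mukherjee, R. Tandon, and S. Ulukus, "Secure degrees of freedom region of the two-user MISO broadcast channel with alternating CSIT," arXiv:1502.02647, 2015.

[10] Z. H. Awan, A. Zaidi, and A. Sezgin, "On SDoF of multi-receiver wiretap channel with alternating CSIT," arXiv:1503.06333, 2015.

[11] L. Sadighi, S. Salehkalaibar, and S. Rini, "On sum secure degrees of freedom for K-user MISO broadcast channel with alternating CSIT," arXiv:2011.00889, 2020.

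[12] C. S. Vaze and M. K. Varanasi, "The degrees of freedom regions of two-user and certain three-user MIMO broadcast channels with delayed CSIT," arXiv:1101.0306, 2011.

[13] A. G. Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT," *IEEE Trans. Inf. Theory*, 2016.

[14] R. Rado, "A theorem on independence relations," *Quart. J. Math.*, 1942.

[15] A. Kolchinsky and B. D. Tracey, "Estimating mixture entropy with pairwise distances," *Entropy*, 2017.
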